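# Nonregular graphs of maximum spectral radius in every order, and a disproof of Liu's degree-sequence conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every sufficiently large $d$ and every $n\ge d+2$, we determine the degree sequences of the connected nonregular graphs of order $n$ and maximum degree $d$ with largest spectral radius. For even $d$ the answer depends on $n$ modulo $d+1$. This disproves a conjecture of L. Liu for every large even $d$. We also determine the gap between $d$ and the largest spectral radius asymptotically, uniformly in $n$.

## 1. Introduction

Let $\mathcal C(n,d)$ be the class of connected nonregular graphs of order $n$ and maximum degree $d$. Let $\rho(n,d)$ be the largest adjacency spectral radius in this class, and call the graphs attaining it *extremal*.

Liu and Li [7] conjectured that for $3\le d\le n-2$ every extremal graph has degree sequence $(d,\dots,d,\delta)$, with $\delta<d$ as large as parity allows. L. Liu [8] solved the cases $d=3,4$ and proposed the following version.

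**Conjecture (Liu).** For fixed $d\ge3$ and large $n$, every extremal graph has degree sequence $(d,\dots,d,\delta)$. Here $\delta=d-1$ if $d$ and $n$ are odd, $\delta=1$ if $d$ is odd and $n$ is even, and $\delta=d-2$ if $d$ is even.

The best previous results concern the two ends of the range of $n$.

* **Fixed $d$, $n\to\infty$.** Fan, Kang and Chen [3] proved Liu's conjecture for odd $d$. The asymptotics of $d-\rho(n,d)$ were found by Zhu [9] and by Cha and Shan [2], and for odd $d$ also in [3, 5]. These papers leave the degree sequence open for every even $d\ge6$.
* **Fixed $n-d$.** Huang, Liu and Yang [4] treated $n-d=2$, and $n-d=3$ with $n\ge59$. Huang and Yang [6] found the degree sequence for each fixed $n-d\ge4$ and large $n$.

We solve the problem for all $n$ at once when $d$ is large.

**Theorem 1.** There is an absolute constant $d_0$ such that, for all $d\ge d_0$ and all $n\ge d+2$, every extremal graph has degree sequence $(d,\dots,d,\delta)$, with $\delta$ as follows.

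1. If $d$ is odd, then $\delta=d-1$ for odd $n$ and $\delta=1$ for even $n$.
2. If $d$ is even and $n\equiv0\pmod{d+1}$, the extremal graph is unique and $\delta=d-2$.
3. If $d$ is even and $n\equiv1\pmod{d+1}$, there are exactly two extremal graphs. One has $\delta=2$ and the other has $\delta=d-2$.
4. If $d$ is even and $n\not\equiv0,1\pmod{d+1}$, then $\delta=2$.

Thus, for each even $d\ge d_0$, Liu's conjecture fails in all but one residue class of $n$ modulo $d+1$. Theorem 1 contains the main theorem of [6], and it covers the whole range between the two known regimes. We do not compute $d_0$, and we make no claim for $d<d_0$.

Put $N=d+1$. Let $\tau=1$ for odd $d$ and $\tau=2$ for even $d$.

**Theorem 2.** Let $d\ge d_0$ and $n\ge d+2$. Put $q=\lfloor (n-1)/N\rfloor$ for odd $d$ and $q=\lfloor n/N\rfloor$ for even $d$. Every extremal graph has a vertex partition $V_0,\dots,V_q$ with
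$$|V_0|\le1,\qquad |V_1|=\dots=|V_{q-1}|=N,\qquad N\le |V_q|<2N.$$
Exactly $\tau$ edges join consecutive nonempty parts, and no other edges join different parts. Moreover, uniformly in $n$,
$$d-\rho(n,d)=\Bigl(1+O\Bigl(\frac{\log d}{d}\Bigr)\Bigr)\frac{\tau}{N\xi},$$
where $\xi$ is the Perron root of the $q\times q$ matrix $(\min(i,j)\,w_j)$ with $w=(1,\dots,1,\,n/N-q+1)$.

**Method.** The central idea comes from Huang and Yang [6]. They compare a dense graph with a complete-join model whose eigenvalue is invariant under $\delta\mapsto d-\delta$. They then break the tie using the edges missing from the join. We show that this symmetry persists exactly along chains of any length (Section 7). The degree of the deficient vertex is therefore decided at the opposite end of the graph.

The ordered cuts of Section 3 are used in [3, 9], and Zhu [9] uses reciprocal cut sizes for growing degree. Chains of near-cliques appear in [1, 8, 9]. Our proofs use no theorem from these papers.

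## 2. Conventions

Throughout, $d$ is large, $n>N$, and $G$ is extremal with Perron vector $x$. Put
$$\varepsilon=d-\rho(n,d)>0,\qquad \eta=\frac{10\ln N}{N}.$$
All implied constants are absolute, and $o(1)$ refers to $d\to\infty$, uniformly in $n$. The all-ones vector and matrix are $\mathbf 1$ and $J$.

To each $H\in\mathcal C(n,d)$ add a *ground* vertex $o$, joined to each vertex $v$ by $d-\deg v$ parallel edges. Vectors vanish at $o$. Counting ground edges, extremality gives
$$\mathcal E_H(y):=y^T(dI-A(H))y=\sum_{uv}(y_u-y_v)^2\ \ge\ \varepsilon\|y\|^2. \tag{1}$$
Equality holds for $H=G$ and $y=x$. We use two elementary facts.

**(F1)** At least $\ell(N-\ell)$ edges leave any set of $\ell$ non-ground vertices. So a nonempty such set left by at most four edges has at least $N$ vertices. If it has fewer than $2N$ vertices, it induces a connected graph.

**(F2)** A sequence of $m$ integers in $[0,m-1]$ with even sum, any two differing by at most one, is the degree sequence of a graph.

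A *cell* is a graph of order $m\in[N,2N)$ with some half-edges, in which every vertex has degree $d$ when half-edges are counted. A *middle cell* has $\tau$ entry and $\tau$ exit half-edges. A *top cell* has $\tau$ entry half-edges only. Cells are connected by (F1).

By (F2), cells with all half-edges at distinct vertices exist whenever parity permits. There is no restriction for even $d$. For odd $d$, middle cells have even order and top cells have odd order.

Let $\pi(v)$ and $\pi'(v)$ be the numbers of entry and exit half-edges at $v$, divided by $\tau$. An entry is *single* if it lies at one vertex, so that $\|\pi\|^2=1$. Otherwise it is *double*, and $\|\pi\|^2=1/2$. The same terms apply to exits.

A middle cell of order $N$ is $K_N$ minus $\tau$ edges. For even $d$ there are three possibilities.

* **Type I:** the missing edges form a path, with the entry at its centre and the exit at its ends.
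* **Type II:** the reverse of type I.
* The entry and exit are both double.

## 3. Extremal graphs are chains

Put $v_0=o$ and order the vertices so that $0=x_0<x_1\le\dots\le x_n$, where $x_i=x_{v_i}$. *Cut $k$* consists of the edges between $\{v_0,\dots,v_k\}$ and the other vertices. Let $c_k$ be its size, so $c_n=0$. Put
$$g_k=x_{k+1}-x_k,\qquad F_k=\varepsilon\sum_{i>k}x_i.$$
Summing the eigenvalue equations over $i>k$ shows that $F_k$ is the sum of the differences of $x$ along the edges of cut $k$. Hence $c_kg_k\le F_k$. Also, $F_k$ is decreasing and $F_k/(n-k)$ is nondecreasing.

For $k<n$ we have $c_k\ge1$ and $c_k\equiv d(n-k)\pmod 2$. Call $k$ *tight* if $c_k=\tau$. Otherwise $c_k\ge2\tau$.

By (F1), $c_j+c_k\ge\ell(N-\ell)$ when $|j-k|=\ell$. Since $4\sum_{\ell=1}^{N-1}1/(\ell(N-\ell))\le\eta$, we obtain
$$\sum_{\substack{0\le k<n\\0<|k-j|<N}}\frac1{c_k}\le\eta\quad\text{if }c_j\le2,\qquad\qquad \sum_{k\in I}\frac1{c_k}\le\frac1{2\tau}+\eta. \tag{2}$$
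The second bound holds for any set $I\subseteq[0,n)$ of at most $N$ consecutive non-tight indices. To see it, take $j\in I$ with $c_j$ least.

**Lemma 3.** Tight indices exist. If they are $k_1<\dots<k_q$, and $k_{q+1}=n$, then
$$k_1<N,\qquad N\le k_{i+1}-k_i<2N\quad(1\le i\le q).$$
No edge lies in two tight cuts.

*Proof.* The lower bound follows from (F1). Suppose that there is no tight index or that an upper bound fails. Then there are an index $b$, tight or equal to $n$, and an interval $I$ of non-tight indices of one of two kinds.

* (a) $I=\{a+1,\dots,b-1\}$, where $a$ is tight and $b-a\ge2N$.
* (b) $I=\{0,\dots,b-1\}$, where $b\ge N$. Here put $a=1$ if $d$ is odd and $n$ is even, and $a=0$ otherwise.

For odd $d$, the number $n-a$ is odd, and $n-b$ is odd or zero. In all cases $t=\lfloor(b-a)/N\rfloor\ge1$.

Replace $v_{a+1},\dots,v_b$ by a chain of $t$ cells on consecutive vertices, all but the last of order $N$, with half-edges at distinct vertices. Parity permits this.

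In case (a), replace the edges of cut $a$ by edges from their lower ends to the first entry. In case (b), join the first entry to $v_a$; if $a=1$, all other edges at $v_1$ go to the ground. In both cases, replace the edges of cut $b$ by edges from the last exit to their upper ends. The result is a graph $H\in\mathcal C(n,d)$.

Let $P=I\cap\{a+jN:0\le j<t\}$. Define $y$ by its increments $y_{k+1}-y_k$, which are $g_k$ outside $I$, $F_k/\tau$ on $P$, and zero on $I\setminus P$. The square of a sum of nonnegative terms is at least the sum of their squares, so
$$\mathcal E_H(y)\le\mathcal E_G(x)-\sum_{k\in I}c_kg_k^2+\sum_{k\in P}F_k^2/\tau .$$
We also have $\varepsilon x^Ty=\sum_kF_k(y_{k+1}-y_k)$. By (1),
$$2\varepsilon x^Ty-\mathcal E_H(y)\le\varepsilon\|x\|^2=2\varepsilon x^Tx-\mathcal E_G(x).$$
Together these give
$$\sum_{k\in P}F_k^2/\tau\le\sum_{k\in I}(2F_kg_k-c_kg_k^2)\le\sum_{k\in I}F_k^2/c_k. \tag{3}$$

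In case (a), split $I$ at the indices $a+jN$. By (2) and $F_a\le2F_{a+N}$, the right side of (3) is at most $(1/(2\tau)+O(\eta))\sum_{k\in P}F_k^2$. This is a contradiction.

In case (b), put $t^*=\lfloor b/N\rfloor$. Since $F_{jN+1}\ge(1-1/N)F_{jN}$ for $j<t^*$, (2) and (3) give
$$\sum_{0\le j<t}F_{jN}^2\le\Bigl(\frac12+O(\eta)\Bigr)\sum_{0\le j<t^*}F_{jN}^2 .$$
We have $t=t^*$ unless $a=1$ and $b=n=t^*N$, in which case $t=t^*-1$. As $F$ is decreasing, the only possibility left is $a=1$ and $b=n=2N$.

In that case Cauchy–Schwarz gives $x_i^2\le\mathcal E_G(x)\sum_{k<i}1/c_k$. Summing over $i$ and using (2), we get $1/\varepsilon\le(3/2+3\eta)N$. But (1), applied to the indicator of the only cell of $H$, gives $1/\varepsilon\ge2N-1$. This contradiction proves the bounds.

Finally, suppose that an edge $ww'$, with lower end $w$, lies in two consecutive tight cuts. Let $V$ be the set of vertices between these cuts. Choose an edge $uv$ inside $V$, with $x_u\le x_v$, whose ends have all $d$ neighbours in $V$. By (F1), $G[V]-uv$ is connected.

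Replace $ww',uv$ by $wu,vw'$. The new graph lies in $\mathcal C(n,d)$, and the energy of $x$ changes by $-2(x_v-x_w)(x_{w'}-x_u)\le0$. By (1), $x$ is an eigenvector of the new graph with the same eigenvalue. The equations at $u$ and $v$ give $x_v=x_w$ and $x_u=x_{w'}$. Thus $x$ is constant on $V$, and the equation at $u$ in $G$ gives $\varepsilon=0$, a contradiction. ∎

Put $V_0=\{v_1,\dots,v_{k_1}\}$ and $V_i=\{v_{k_i+1},\dots,v_{k_{i+1}}\}$, and let $n_i=|V_i|$. Then $G$ consists of a possibly empty *bottom* $V_0$, middle cells $V_1,\dots,V_{q-1}$, and a top cell $V_q$.

For $1\le i\le q$, let $\Phi_i=F_{k_i}$ and let $X_i$ be the mean of $x$ on $V_i$. Set $X_0=0$ and $\Phi_{q+1}=0$. Monotonicity of $F_k/(n-k)$ gives $F_0\le2\Phi_1$, and $\Phi_i/3\le\Phi_{i+1}<\Phi_i$ for $i<q$.

By (2) and $g_k\le F_k/c_k$, the vector $x$ varies by $O(\eta\Phi_i)$ on $V_i$, and by $O(\eta\Phi_1)$ on $V_0\cup\{o\}$. Hence
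$$\Phi_i-\Phi_{i+1}=\varepsilon n_iX_i,\qquad \tau(X_i-X_{i-1})=(1+O(\eta))\Phi_i . \tag{4}$$
Taking $i=q$ gives $\varepsilon=O(1/N)$. If $q\ge2$, then (4) also gives $X_{q-1}\ge X_q/3$.

Set $X_{q+1}=X_q$. Summing $\Phi_i^2-\Phi_{i+1}^2$ over $i\ge j$ gives
$$\Phi_j^2=(1+O(\eta))\,\tau\varepsilon\sum_{i=j}^q n_iX_i(X_{i+1}-X_{i-1}). \tag{5}$$
The sum telescopes once $n_i$ is replaced by $2N$. Therefore
$$\varepsilon(X_q^2-X_i^2)\ge\frac{\Phi_{i+1}^2}{5N}\qquad(0\le i<q). \tag{6}$$

## 4. Estimates for single cells

Put
$$\nu=N-\varepsilon,\qquad h=\frac1{d-\tau-\varepsilon}=\frac1N+O(N^{-2}),\qquad \omega=\frac{h+1/N}{\nu}.$$

Consider a cell of order $m=N+r=2N-s$. Let $L$ be its Laplacian, ignoring half-edges, and let $\lambda$ be the second smallest eigenvalue of $L$. Let $\Theta$ be the diagonal matrix counting half-edges. The complement of the cell has adjacency matrix $\bar A$, edge set $\bar E$ and degrees $r+\Theta_{vv}$. With $B=\bar A-\Theta$ we have
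$$L=NI-J+B,\qquad B\mathbf 1=r\mathbf 1.$$

**Lemma 4.** We have $\lambda\ge(1-O(1/N))s$. For a top cell with $d$ even and $s=1$, we have $\lambda\ge1.03$.

*Proof.* An eigenvector $z\perp\mathbf 1$ for $\lambda$ satisfies
$$\lambda\|z\|^2=s\|z\|^2+\sum_{uv\in\bar E}(z_u+z_v)^2-2z^T\Theta z. \tag{7}$$
Thus $\lambda\ge s-8$, which suffices if $\lambda>N/2$. If $\lambda\le N/2$, then $(\deg v-\lambda)|z_v|\le\sqrt d\,\|z\|$ for each $v$. So $z^T\Theta z=O(\|z\|^2/N)$, and the first claim follows.

For the second claim, assume $\lambda\le2$ and $\|z\|^2=m=2N-1$. Split $z$ into its positive and negative parts, which have equal sums. This gives
$$2m\ge z^TLz\ge Nm-\tfrac12\Bigl(\sum_v|z_v|\Bigr)^2-O(1).$$
Hence the numbers $|z_v|$ have mean $1-o(1)$ and total squared deviation $O(1)$. All but $O(1)$ of them are at least $3/4$.

If some $|z_u|\le1/2$, the complement edges at $u$ contribute at least $(d-O(1))/16$ to (7). Otherwise consider the larger sign class of $z$. Its complement degrees sum to at least $d(d+1)$, and those of the other class sum to at most $d^2+2$. So it contains at least $(d-2)/2$ complement edges, each contributing at least $1$. In both cases $\lambda\ge1+1/32-o(1)$. ∎

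Let $\Gamma$ be the inverse of $L-\varepsilon I$ on $\mathbf 1^\perp$, extended by $\Gamma\mathbf 1=0$. It is positive semidefinite by Lemma 4.

For the bottom, let $L_0$ be the Laplacian of $G[V_0]$ plus the diagonal matrix counting ground edges. Let $\pi_0'(v)$ be the number of edges from $v\in V_0$ to $V_1$, divided by $\tau$. Put
$$R_0=\pi_0'^{\,T}(L_0-\varepsilon I)^{-1}\pi_0',\qquad e_0=\max(n_0-1,0),$$
with $R_0=0$ if $V_0$ is empty.

**Lemma 5.**

(a) For a middle cell, $u_1\ge u_2>0$ and $\beta=u_1\pi-u_2\pi'$,
$$\beta^T\Gamma\beta\le h\bigl(\|\pi\|^2u_1^2+\|\pi'\|^2u_2^2\bigr)-\omega(u_1-u_2)^2+O(r/N^2)u_1^2 .$$
Let $r=0$. If $d$ is odd or the cell has type I or II, this is an identity for all real $u_1,u_2$. For the other cells with $r=0$ it is strict.

(b) For a top cell, put $R=\pi^T\Gamma\pi$ and $\gamma=R-h\|\pi\|^2$. Then
$$-h\le\gamma\le\frac1{2N\lambda}+O(N^{-2}).$$
If $d$ is even and the entry is single, then
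$$R\le\frac{1-1/m}{\nu}+\frac{2+r/m}{\nu^2}+\frac{rN/m+6}{\nu^2(\lambda-\varepsilon)}. \tag{8}$$

(c) The matrix $L_0-\varepsilon I$ is positive definite, and $R_0\le h\|\pi_0'\|^2+O(e_0/N^2)$.

*Proof.* Let $\Pi$ be the orthogonal projection onto $\mathbf 1^\perp$. On that space $L-\varepsilon I=\nu I+B$, so
$$\Gamma=\nu^{-1}\Pi-\nu^{-2}\Pi B\Pi+\nu^{-2}B\Gamma B. \tag{9}$$

For (b), we have
$$\pi^T\Pi B\Pi\pi=\pi^TB\pi-r/m=O(1),\qquad \|\Pi B\pi\|^2\le r+6-r^2/m=rN/m+6 .$$
Moreover $r/m\le1/2$, and $\pi^TB\pi=-2$ for a single entry when $d$ is even. Now (9) gives (b).

For (a) with $r\ge1$, (9) similarly gives $\beta^T\Gamma\beta\le(1/N+O(1/(Ns)))\|\beta\|^2$. The claim follows from $\pi^T\pi'\ge0$ and $rs\ge N-1$.

If $r=0$, then $\Gamma=(\nu I-\bar L)^{-1}-J/(N\nu)$, where $\bar L$ is the Laplacian of the complement. Suppose that the missing edges form a star on $\tau+1$ vertices. Its largest Laplacian eigenvalue is $\tau+1$. Splitting off the constant part of $\beta$ on the star gives
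$$\beta^T(\nu I-\bar L)^{-1}\beta\le h\|\beta\|^2-h(u_1-u_2)^2/\nu. \tag{10}$$
Equality holds for odd $d$ and for types I and II. In the remaining star case $\pi^T\pi'>0$, which makes (a) strict.

If the missing edges are two disjoint edges, the same splitting bounds the left side of (10) by
$$\frac{\|\beta\|^2}{\nu-2}-\frac{(u_1-u_2)^2}{2\nu(\nu-2)} .$$
This is less than the right side of (10) by
$$\frac{u_1^2+u_2^2-(1-1/\nu)(u_1-u_2)^2}{2(\nu-2)(\nu-3)}>0.$$

For (c), the case $n_0=1$ follows from $L_0\ge d-\tau$. For $2\le n_0<N$, put $M_0=dI-A(G[V_0])$. With $|z|$ the vector of absolute values,
$$z^TM_0z\ge|z|^T(NI-J)|z|\ge\|z\|^2.$$
By Cauchy–Schwarz, every nonnegative vector $p$ with sum at most $1$ satisfies
$$(p^Tz)^2\le\Bigl(\frac{\|p\|^2}{N}+\frac1{N(N-n_0)}\Bigr)z^TM_0z .$$
In particular $z_v^2\le2z^TM_0z/N$. The matrix $M_0-L_0$ is nonnegative and diagonal with trace at most $2$, so $L_0-\varepsilon I\succeq(1-O(1/N))M_0$. Now take $p=\pi_0'$ and use $n_0(N-n_0)\ge N-1$. ∎

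Next we construct replacements for the top cell. A *cap* is a connected graph of any order with $\tau$ entry half-edges and all degrees $d$. It *attains* $R'>0$ if some $z\perp\mathbf 1$, equal to $1$ at the entry vertices, satisfies
$$z^T(L-\varepsilon I)z\le1/R'.$$
It then attains all smaller positive values. By rescaling, it suffices to find $z\perp\mathbf 1$, constant on the entry vertices, with $2\pi^Tz-z^T(L-\varepsilon I)z\ge R'$. In particular, a top cell attains its own value $R$ if its entry is single or if it is $K_N-e$: take $z=\Gamma\pi$.

**Lemma 6.** Let $m>N$, with $m$ odd if $d$ is odd. For even $d$, parts (a) and (b) hold for either prescribed kind of entry.

(a) If $m=2N-s$ with $s\ge1$, some cap of order $m$ attains $h\|\pi\|^2+\dfrac1{4N\lceil s/2\rceil}-O(N^{-2})$.

(b) If $m\ge2N$, some cap of order $m$ attains $1/8$.

(c) If $d$ is even and $m<2N$, some cap of order $m$ with double entry attains $\dfrac{(m-2)^2}{2(d-2)m^2}$.

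*Proof.* (a) Let $t=\lceil s/2\rceil$. Take a clique $U$ of order $N-t=\lfloor m/2\rfloor$ and a set $U'$ of $\lceil m/2\rceil$ further vertices. Each vertex of $U$ sends $t$ edges to $U'$. If $d$ is odd, delete one edge of $U$, make one of its ends the entry, and let the other end send one more edge to $U'$.

Distribute the cross edges cyclically over $U'$. Each vertex of $U'$ receives at least $N-|U'|$ of them, and the remaining degree sum is even. By (F2) we can complete all degrees to $d$ inside $U'$.

For even $d$ the result is a connected $d$-regular graph of order greater than $N$. To create a double entry, delete an edge of $U$. To create a single entry, choose $v\in U$ and nonadjacent neighbours $w,w'$ of $v$, and replace $vw,vw'$ by $ww'$.

In every case the graph is connected by (F1). At most $tN$ edges join $U$ to $U'$, and at most $t$ of them meet any one entry vertex. So $z=\Pi(\pi+\mathbf 1_U/(2t))/N$ satisfies
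$$\pi^Tz\ge\frac{\|\pi\|^2}N+\frac1{4tN}-O(N^{-2}),\qquad z^TLz\le\frac{\|\pi\|^2}N+\frac1{4tN}+O(N^{-2}).$$

(b) Use a chain of cells whose first cell has order $N$ and the prescribed entry. Put $z=1$ on the first cell and $z=-N/(m-N)$ elsewhere. Then $z^TLz\le4\tau\le8$.

(c) Take two adjacent entry vertices. Join each to $d-2$ of the other vertices, distributed cyclically, and complete the degrees by (F2). Put $z=1$ at the entry vertices and $z=-2/(m-2)$ elsewhere. ∎

From now on, $R$ and $\gamma$ refer to the top cell $V_q$ of $G$. Write a value attained by a cap as $R'=h\|\pi\|^2+\gamma'$, using that cap's entry vector $\pi$. Lemmas 4–6 give caps of order $m$, with either permitted kind of entry, such that $\gamma'=O(1/N)$ and
$$\gamma'\ge\gamma-O(N^{-2})\qquad\text{if } m>n_q\text{ and parity permits}, \tag{11}$$
$$\gamma'\ge\gamma-0.24/N\qquad\text{if } d\text{ is even and }m=n_q>N. \tag{12}$$
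In (11), take $\gamma'=1/N$ when $m\ge2N$. In (12) the worst case is $s=1$, where $1/2.06-1/4<0.24$.

## 5. A comparison principle

For $u,Y\in\mathbb R^q$, set $u_{q+1}=Y_0=0$ and $\beta_i=u_i\pi_i-u_{i+1}\pi_i'$, where the subscript $i$ refers to the cell $V_i$. Define
$$W(u)=\frac1\tau\sum_{i=1}^qu_i^2+R_0u_1^2+\sum_{i=1}^{q-1}\beta_i^T\Gamma_i\beta_i+Ru_q^2,$$
$$\mathcal L(Y,u)=2\sum_{i=1}^qu_i(Y_i-Y_{i-1})-\varepsilon\sum_{i=1}^qn_iY_i^2-W(u),$$
$$D(u)=-\max_Y\mathcal L(Y,u)=W(u)-\sum_{i=1}^q\frac{(u_i-u_{i+1})^2}{\varepsilon n_i}.$$

A *model* is a graph in $\mathcal C(n,d)$ consisting of a bottom, $q-1$ middle cells of order $N$, and a cap attaining a specified value $R'$. We allow the following kinds.

* For odd $d$, the bottom is empty, one pendant vertex, or the bottom of $G$.
* For even $d$, a *I-model* has empty bottom and middle cells of type I.
* For even $d$, a *II-model* has one bottom vertex of degree $2$, middle cells of type II, and a cap with double entry.

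Let $n_0',\dots,n_q'$ be the orders of the parts of a model. Define $W'$, $\mathcal L'$ and $D'$ for it as above, with $R'$ in place of $R$.

**Lemma 7.**

(a) $D(\Phi)\ge0$.

(b) Every model has $D'(u)\le0$ for all $u$. If equality holds for some $u\ne0$, the model is extremal.

(c) If $R'=O(1/N)$ and $n_i'\le n_i$ for all $i<q$, then
$$(1-O(\eta))\,\varepsilon\sum_{i=0}^{q-1}(n_i-n_i')(X_q^2-X_i^2)\le W(\Phi)-W'(\Phi).$$

*Proof.* (a) Let $a_i$ be the mean difference of $x$ along the edges of cut $k_i$. These edges have energy at least $\tau a_i^2\ge2\Phi_ia_i-\Phi_i^2/\tau$. On $V_i$, write $x=X_i\mathbf 1+z$ with $z\perp\mathbf 1$, and use
$$z^T(L_i-\varepsilon I)z+2\beta^Tz\ge-\beta^T\Gamma_i\beta.$$
Complete the square in the same way on $V_0$. Adding gives
$$0=\mathcal E_G(x)-\varepsilon\|x\|^2\ge\mathcal L(X,\Phi).$$
By the first identity in (4), $\mathcal L(X,\Phi)=-D(\Phi)$.

(b) Given $u$, define $Y$ by $Y_i-Y_{i-1}=\frac12\,\partial W'/\partial u_i$. Using the matrices of the model, define
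$$y=\begin{cases}u_1(L_0-\varepsilon I)^{-1}\pi_0'&\text{on the bottom},\\ Y_i\mathbf 1-\Gamma_i\beta_i&\text{on middle cell }i,\\ Y_q\mathbf 1-R'u_qz&\text{on the cap},\end{cases}$$
where $z$ witnesses that the cap attains $R'$.

By symmetry of the middle cells, $y$ is constant on each entry and each exit. By the choice of $Y$, its difference along every edge entering part $i$ is $u_i/\tau$. Since $\sum_i u_i(Y_i-Y_{i-1})=W'(u)$, inequality (1) gives
$$0\le\mathcal E(y)-\varepsilon\|y\|^2\le W'(u)-\varepsilon\sum_in_i'Y_i^2=\mathcal L'(Y,u)\le-D'(u).$$
This proves (b), as $y\ne0$ when $u\ne0$.

(c) Take $u=\Phi$ in (b). Then $\mathcal L(Y,\Phi)\le-D(\Phi)\le0\le\mathcal L'(Y,\Phi)$. Both graphs have order $n$, so
$$\varepsilon\sum_{i=0}^{q-1}(n_i-n_i')(Y_q^2-Y_i^2)\le W(\Phi)-W'(\Phi).$$
The matrix of $W'$ is tridiagonal and differs entrywise from $I/\tau$ by $O(1/N)$. Consecutive $\Phi_i$ are comparable, so (4) gives $Y_i-Y_{i-1}=(1+O(\eta))(X_i-X_{i-1})$. Hence $Y_q^2-Y_i^2=(1+O(\eta))(X_q^2-X_i^2)$. ∎

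Put $e_i=n_i-N$ for $1\le i<q$, and $\alpha_i=\|\pi'_{i-1}\|^2+\|\pi_i\|^2$ for $1\le i\le q$. Lemma 5 gives
$$W(\Phi)\le\sum_{i=1}^q\Bigl(\frac1\tau+h\alpha_i\Bigr)\Phi_i^2-\omega\sum_{i=1}^{q-1}(\Phi_i-\Phi_{i+1})^2+\gamma\Phi_q^2+O(N^{-2})\sum_{i=0}^{q-1}e_i\Phi_{i+1}^2. \tag{13}$$
For a model with $n_0'\le1$, the corresponding formula for $W'$ is an identity with no error term.

For odd $d$ we have $\alpha_i=2$, except that $\alpha_1=1$ if the bottom is empty.

For even $d$ we have $\alpha_i\le3/2$, because $G$ is simple, and $\alpha_1\le1$ if the bottom is empty. A II-model has every $\alpha_i=3/2$. A I-model whose cap has single entry has $\alpha_1=1$ and $\alpha_i=3/2$ for $i\ge2$.

## 6. The orders of the parts, and odd degree

**Lemma 8.** Every middle cell of $G$ has order $N$, and $n_0\le1$.

*Proof.* We first move surplus vertices into the cap.

* For odd $d$, keep the bottom of $G$. Its term cancels in $W-W'$. Let $\sum^*$ run over $1\le i<q$.
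* For even $d$, use a I-model whose cap has single entry if $n_0=0$, and a II-model otherwise. Let $\sum^*$ run over $0\le i<q$.

Suppose that $\sum^*e_i>0$. Choose a cap of order $n_q+\sum^*e_i$ by (11). Then Lemma 7(c), (6) and (13) give
$$\frac{1-O(\eta)}{5N}\sum\nolimits^*e_i\Phi_{i+1}^2\le O(N^{-2})\Bigl(\Phi_q^2+\sum\nolimits^*e_i\Phi_{i+1}^2\Bigr).$$
This is impossible, since $\Phi_q\le\Phi_{i+1}$.

It remains to exclude $n_0\ge2$ for odd $d$. If $n_0$ is odd, use a one-vertex bottom and move the $e_0$ other vertices into the cap. The same contradiction follows.

If $n_0$ is even, use an empty bottom and a cap of order $n_q+n_0$ given by (11). Now Lemma 7(c) gives
$$(1-O(\eta))\,n_0\varepsilon X_q^2+(\gamma'-\gamma)\Phi_q^2\le\Bigl(\frac1N+O\Bigl(\frac{n_0}{N^2}\Bigr)\Bigr)\Phi_1^2. \tag{14}$$
All middle cells have order $N$, so (5) becomes
$$\Phi_1^2=(1+O(\eta))\,\varepsilon X_q\bigl(n_qX_q-(n_q-N)X_{q-1}\bigr).$$
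Thus $\varepsilon X_q^2\ge(1-O(\eta))\Phi_1^2/n_q$. If $q\ge2$, we may replace $n_q$ here by $5N/3$, because $X_{q-1}\ge X_q/3$. So (14) forces $n_0=2$ and $q=1$.

In this last case $s=2N-n_1$ is odd, and $\gamma\le1/(2Ns)+O(N^{-2})$. Lemma 6 allows $\gamma'=1/(2N(s-1))-O(N^{-2})$ if $s\ge3$, and $\gamma'=1/N$ if $s=1$. Since $2/n_1-1/N\ge s/(2N^2)$, (14) yields
$$\frac{s}{2N^2}+\frac1{2Ns^2}=O\Bigl(\frac{\ln N}{N^2}\Bigr).$$
The left side is at least $N^{-5/3}/2$, a contradiction. ∎

*Proof of Theorem 1 for odd $d$.* The index $n_0$ is tight, so $n-n_0$ is odd. If $n$ is odd, then $n_0=0$ and there is exactly one ground edge. Hence $\delta=d-1$. If $n$ is even, then $n_0=1$. By connectivity, the only edge of cut $1$ meets $v_1$. So $v_1$ has degree $1$ and all other vertices have degree $d$. ∎

## 7. Even degree

Let $d$ be even. By Lemma 8, the error term in (13) vanishes.

**Lemma 9.** One of the following holds.

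**(I)** $n_0=0$, all middle cells have type I, and the top cell has single entry unless $n_q=N$. The degree sequence is $(d,\dots,d,d-2)$.

**(II)** $n_0=1$, and the degree sequence is $(d,\dots,d,2)$.

*Proof.* We use models with the same part orders as $G$. Lemma 7(c) gives $W(\Phi)-W'(\Phi)\ge0$ for them. Note that the top cell is $K_N-e$ if $n_q=N$.

Let $n_0=1$. If cut $1$ contains a ground edge, then $\alpha_1\le5/4$. Take a II-model whose cap is given by (12), or is $K_N-e$. Then
$$W(\Phi)-W'(\Phi)\le-h\Phi_1^2/4+0.24\,\Phi_q^2/N<0.$$
So both edges of cut $1$ meet $v_1$, and (II) holds.

Let $n_0=0$. If every entry is single, then (I) holds. Otherwise let $V_j$ be the first cell with double entry. Then $\alpha_j=1/2$ if $j=1$, and $\alpha_j=1$ if $j>1$.

If $n_q>N$, a I-model with a single-entry cap from (12) gives
$$W(\Phi)-W'(\Phi)\le-h\Phi_j^2/2+0.24\,\Phi_q^2/N<0.$$
Hence $n_q=N$, and so $q\ge2$. The I-model with cap $K_N-e$ now gives $0\le h(\Phi_q^2-\Phi_j^2)/2$. Thus $j=q$, and (I) holds. ∎

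Put $M=n-(q-1)N=n_q+n_0$, so that $N\le M\le2N$. If $M=N$, then (I) holds and determines $G$ up to isomorphism. Assume from now on that $N<M\le2N$.

### 7.1 An exact symmetry

Define
$$\kappa=\frac{1+3h}2=\frac{\nu h}2,\qquad \Lambda=\omega+\frac1{\varepsilon N}=\frac{1+\varepsilon h}{\varepsilon\nu},\qquad S(u)=\sum_{i=1}^{q-1}\bigl(\kappa u_i^2-\Lambda(u_i-u_{i+1})^2\bigr),$$
$$t_{\rm I}(R')=\frac1{\varepsilon M}-\frac12-\frac h2-R',\qquad t_{\rm II}(R')=\frac1{\varepsilon(M-1)}-\frac12-h-R'.$$
By Lemma 5(a), a I-model whose cap has single entry satisfies
$$D'(u)=S(u)-hu_1^2/2-t_{\rm I}(R')u_q^2,$$
and a II-model satisfies
$$D'(u)=S(u)-t_{\rm II}(R')u_q^2.$$
In case (I), the first formula holds for $G$ itself with $R'=R$. In case (II), (13) gives
$$0\le D(\Phi)\le S(\Phi)-t_{\rm II}(h/2+\gamma)\Phi_q^2. \tag{15}$$
The last inequality is strict if some middle cell has double entry and double exit.

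**Lemma 10.** The maximum $Z=\max\{S(u):u_q=1\}$ exists and is nonnegative, and
$$\max\{S(u)-hu_1^2/2:u_q=1\}=\varphi(Z),\qquad\text{where }\ \varphi(Z)=\frac{(1-\varepsilon/2)Z}{1+\varepsilon h+\varepsilon Z}-\frac h2.$$

*Proof.* The case $q=1$ is immediate, so let $q\ge2$. Suppose that $p_1,\dots,p_q>0$ and $T_0,\dots,T_{q-1}$ satisfy
$$T_i=\Lambda(p_i-p_{i+1})=T_{i-1}+\kappa p_i\qquad(1\le i<q). \tag{16}$$
Expanding the squares verifies the identity
$$S(u)+\frac{T_0}{p_1}u_1^2=\frac{T_{q-1}}{p_q}u_q^2-\Lambda\sum_{i=1}^{q-1}p_ip_{i+1}\Bigl(\frac{u_i}{p_i}-\frac{u_{i+1}}{p_{i+1}}\Bigr)^2. \tag{17}$$

A II-model exists, so by Lemma 7(b) the form $tu_q^2-S(u)$ is positive semidefinite for some $t$. Its matrix is tridiagonal, with entries $-\Lambda<0$ next to the diagonal. By Perron–Frobenius, its leading principal submatrix of order $q-1$ is positive definite and has a positive inverse.

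Thus $S$ has a positive maximiser $p$ subject to $p_q=1$. Its stationarity equations are (16) with $T_0=0$. Hence all $T_i\ge0$, and $Z=T_{q-1}$ by (17).

Put $\theta=\varepsilon/(1+\varepsilon h)$, so that $\theta\Lambda\kappa=h/2$. For $1\le i\le q$ define
$$\tilde p_i=p_i+\theta T_{i-1}>0,\qquad \tilde T_{i-1}=(1-\theta\kappa)T_{i-1}-hp_i/2.$$
For $1\le i<q$, each of $\tilde T_i$, $\Lambda(\tilde p_i-\tilde p_{i+1})$ and $\tilde T_{i-1}+\kappa\tilde p_i$ equals $T_i-hp_i/2$. So $(\tilde p,\tilde T)$ also satisfies (16). Finally,
$$\frac{\tilde T_0}{\tilde p_1}=-\frac h2,\qquad \frac{\tilde T_{q-1}}{\tilde p_q}=\frac{(1-\theta\kappa)Z-h/2}{1+\theta Z}=\varphi(Z).$$
Apply (17) to $(\tilde p,\tilde T)$. ∎

Lemmas 7 and 10 now give the following.

* **(P1)** If a single-entry cap of order $M$ attains $R'$, then $\varphi(Z)\le t_{\rm I}(R')$.
* **(P2)** If a double-entry cap of order $M-1$ attains $R'$, then $Z\le t_{\rm II}(R')$.
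* **(P3)** In case (I), $\varphi(Z)\ge t_{\rm I}(R)$. In case (II), $Z\ge t_{\rm II}(h/2+\gamma)$.

Equality in (P1) or (P2) makes the corresponding model extremal.

Put $\mu=M-\varepsilon$ and
$$R_{\rm I}=h\Bigl(1-\frac1\mu\Bigr)-\frac1{M\mu},\qquad R_{\rm II}=\frac{1/2-1/(M-1)}{\mu-1}.$$
These values correspond to the complete-join models of [6]. Direct calculation gives
$$t_{\rm II}(R_{\rm II})+h=\frac{2-\varepsilon\mu}{2\varepsilon(\mu-1)},\qquad 1+\varepsilon h+\varepsilon t_{\rm II}(R_{\rm II})=\frac{\mu(1-\varepsilon/2)}{\mu-1}.$$
Therefore
$$\varphi(t_{\rm II}(R_{\rm II}))=\frac1{\varepsilon\mu}-\frac12-h\Bigl(1-\frac1\mu\Bigr)-\frac h2=t_{\rm I}(R_{\rm I}). \tag{18}$$
This is the symmetry $\delta\leftrightarrow d-\delta$ for chains of any length.

The function $\varphi$ is strictly increasing on $[-1,\infty)$. Its derivative is $1+O(1/N)$ within distance $O(1/N)$ of $t_{\rm II}(R_{\rm II})$. So for $R'=O(1/N)$,
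$$\varphi(t_{\rm II}(R'))=t_{\rm I}(R_{\rm I})-(1+O(1/N))(R'-R_{\rm II}). \tag{19}$$

### 7.2 Proof of Theorem 1 for even $d$

**The case $M=2N$ is impossible.** Here (II) holds. Lemma 6(b), (P1), (P3) and (19) give
$$t_{\rm I}(1/8)\ge\varphi(Z)\ge t_{\rm I}(R_{\rm I})-O(1/N).$$
This says that $1/8=O(1/N)$, which is false. So $N\mid n$ forces $M=N$, and part 2 follows.

**The case $M=N+r$ with $2\le r<N$.** Suppose that (I) holds. Put $s=N-r$, and let $\lambda$ refer to the top cell of $G$. By (P2), (P3) and (19),
$$R-R_{\rm I}\ge(1+O(1/N))(R'-R_{\rm II}) \tag{20}$$
whenever a double-entry cap of order $M-1$ attains $R'=O(1/N)$.

We have
$$R_{\rm I}=\frac{1-1/M}{\nu}+\frac3{N^2}-\frac1{M^2}+O(N^{-3}),\qquad \frac{2+r/M}{N^2}=\frac3{N^2}-\frac1{NM}.$$
So (8) gives
$$R-R_{\rm I}\le(1+O(1/N))\frac{r+12}{NM\lambda}+O(N^{-3}). \tag{21}$$
The cap of Lemma 6(c), with $m=M-1=d+r$, has
$$R'-R_{\rm II}=\frac{(m-2)r}{2(d-2)m^2}-O(N^{-3})=(1+O(1/N))\frac r{2NM}.$$
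Hence $\lambda\le(1+O(1/N))(2+24/r)$. By Lemma 4, this first gives $s\le14$. Then $r\ge N-14$, and the same inequality gives $s\le2$.

For $s\le2$, use the cap of order $2N-(s+1)$ from Lemma 6(a) instead. Here $R_{\rm II}=(1+o(1))/(4N)$. Up to $o(1)$, we obtain the following values.

| $s$ | upper bound on $N(R-R_{\rm I})$ from (21) and Lemma 4 | $N(R'-R_{\rm II})$ |
|---|---|---|
| $2$ | $1/4$ | $3/8$ |
| $1$ | $1/2.06$ | $1/2$ |

Both rows contradict (20). So (II) holds, which proves part 4.

**The case $M=N+1$.** There is exactly one top cell of order $N+1$ with single entry. Its complement consists of a star $K_{1,3}$ centred at the entry and a perfect matching on the other vertices. From $\Gamma=(\mu I-\bar L)^{-1}-J/(M\mu)$, its value is
$$\pi^T\Gamma\pi=\frac1{4\mu}+\frac3{4(\mu-4)}-\frac1{M\mu}=R_{\rm I}.$$
The only top cell of order $N$ is $K_N-e$, and its value is $(1/2-1/N)/\nu=R_{\rm II}$.

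Let $G_{\rm I}$ and $G_{\rm II}$ be the I-model and II-model with these caps. By (P1) and (P2),
$$\varphi(Z)\le t_{\rm I}(R_{\rm I}),\qquad Z\le t_{\rm II}(R_{\rm II}).$$
By (P3), one of these is an equality. By (18), both are. So both models are extremal.

In case (I), Lemma 9 gives $G\cong G_{\rm I}$. In case (II), the entry of $V_1$ is double, and so is any entry following a cell of type II. The first middle cell not of type II would therefore have double entry and double exit. Then (15) would give $Z>t_{\rm II}(R_{\rm II})$, which is false. Hence $G\cong G_{\rm II}$. This proves part 3 and completes the proof of Theorem 1. ∎

## 8. Proof of Theorem 2

Lemmas 3, 8 and 9 give the partition, with $q=\lfloor(n-n_0)/N\rfloor$. For odd $d$, the case $n_0=0$ occurs only for odd $n$, and then $N\nmid n$. For even $d$, the case $n_0=1$ occurs only when $N\nmid n$. So $q$ has the stated value.

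Summing the identities in (4) gives
$$X_i=(1+O(\eta))\,\frac\varepsilon\tau\sum_{j=1}^q\min(i,j)\,n_jX_j\qquad(1\le i\le q).$$
The vector $X$ is positive, and $n_j=(1+O(1/N))Nw_j$. The Collatz–Wielandt inequalities therefore give $N\xi=(1+O(\eta))\tau/\varepsilon$. ∎
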